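\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}

\title[Algebraic quadrature domains]{Algebraic Quadrature Domains in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a quadrature domain in $\R^3$ with smooth connected
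algebraic boundary is a ball, provided that the absolute conic is not a
cuspidal edge of the complexified boundary. No symmetry is assumed, and
the degree, the nodes, and all other complex singularities are
arbitrary. Without any condition at infinity, every node is a singular
focus of the boundary, and the distance to every node is a rational
function on the boundary. Cuspidal edges are also excluded when some
node is the singular focus of only one branch and lies on no isotropic
line of the surface.
\end{abstract}
\maketitle

\section{Introduction}

A homogeneous ball attracts exterior points as if its mass were
concentrated at its center. This theorem of Newton is a form of the
mean value property of harmonic functions. Quadrature domains are the
bodies for which the center can be replaced by finitely many point
masses and multipoles. They occur in inverse potential theory and in
Hele-Shaw flow. In the plane their boundaries are algebraic curves, and
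many examples can be written down explicitly. A long-standing problem
is to decide which quadrature domains are algebraic in higher
dimensions, above all in $\R^3$. We refer to
\cite{Shapiro,Lundberg,EL} for its history.

\begin{definition}\label{def:qd}
A bounded domain $\Omega\subset\R^n$ is a \emph{quadrature domain} if
there are distinct points $a_1,\ldots,a_m\in\Omega$, called
\emph{nodes}, and nonzero harmonic polynomials $p_1,\ldots,p_m$ such
that
\begin{equation}\label{eq:quadrature}
 \int_\Omega h\,dx=\sum_{j=1}^m\bigl(p_j(\partial)h\bigr)(a_j)
\end{equation}
for every function $h$ harmonic near $\overline\Omega$. It has
\emph{smooth algebraic boundary} if $\partial\Omega$ is a connected
$C^\infty$ semialgebraic hypersurface.
\end{definition}

The algebraicity of planar quadrature domains is due to Aharonov and
Shapiro \cite{AS}, and Gustafsson \cite{Gustafsson} determined the form
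of their equations. For $m$ point masses, the leading form is
$|x|^{2m}$. The curve then has $m$ smooth branches through each
circular point at infinity, one for each node. Karp \cite{Karp}
obtained an algebraic quadrature domain with two nodes in $\R^4$ by
rotating a planar one. Lundberg \cite{Lundberg} conjectured that
nonalgebraic quadrature domains exist in dimensions greater than two,
and Eremenko and Lundberg \cite{EL} constructed axially symmetric
examples in $\R^4$. They suggested that quadrature domains are almost
never algebraic in dimensions greater than two \cite[Section~5]{EL}.
These constructions use a reduction to the plane which is not available
in $\R^3$.

Here we prove that, in $\R^3$, an algebraic quadrature domain other
than a ball would have to be very degenerate at infinity. Let
$X\subset\C^3$ be the complex Zariski closure of $\partial\Omega$, let
$\overline X\subset\Pj^3$ be its projective closure, and let
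$\nu:\widehat X\to\overline X$ be the normalization. Put
$Q(x)=x_1^2+x_2^2+x_3^2$. The \emph{absolute conic} is the curve $Q=0$
in the plane at infinity. A line in $\C^3$ is \emph{isotropic} if its
point at infinity lies on this conic.

\begin{definition}\label{def:branch}
A \emph{branch at infinity} is an irreducible curve
$E\subset\widehat X$ lying over the plane at infinity. Its multiplicity
is $e(E)=-\min_i\ord_Ex_i\ge1$. It is \emph{circular} if $\nu(E)$ is
the absolute conic. A point $a\in\C^3$ is a \emph{singular focus} of
$E$ if
\[
 \ord_EQ(x-a)>-e(E).
\]
The absolute conic is a \emph{cuspidal edge} of $X$ if $\nu$ is not an
immersion at the general point of some circular branch.
\end{definition}

Geometrically, $a$ is a singular focus when the branch is asymptotic to
the isotropic cone with vertex $a$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be a quadrature domain with smooth algebraic
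boundary. If the absolute conic is not a cuspidal edge of $X$, then
$\Omega$ is a ball.
\end{theorem}

The hypothesis holds whenever the absolute conic is not contained in
the singular locus of $\overline X$. It also allows any number of
smooth sheets to pass through that conic. Its planar analogue holds for
all quadrature domains of point masses. The theorem is deduced from the
following result, which needs no condition at infinity.

\begin{theorem}\label{thm:focus}
Let $\Omega\subset\R^3$ be a quadrature domain with smooth algebraic
boundary, and let $a$ be a node. Then $a$ is a singular focus of a
branch at infinity, and $Q(x-a)$ is a square in the function field
$\C(X)$. In particular, $|x-a|$ is a rational function on
$\partial\Omega$.
\end{theorem}

Our third result permits cuspidal edges of any type. It asks instead
that one node correspond to a single branch, as in the planar case
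above.

\begin{theorem}\label{thm:one-branch}
Let $\Omega\subset\R^3$ be a quadrature domain with smooth algebraic
boundary. Suppose that some node $a$ is a singular focus of only one
branch at infinity, and that $X$ contains no isotropic line through
$a$. Then $\Omega$ is a ball centered at $a$.
\end{theorem}

\begin{corollary}\label{cor:degree}
If a quadrature domain in $\R^3$ with $m\ge2$ nodes has smooth
algebraic boundary, then the leading form of the equation of $X$ is
divisible by $|x|^{4m}$. It is divisible by $|x|^{8m}$ if no node lies
on $X$.
\end{corollary}

These results fall short of showing that the ball is the only algebraic
quadrature domain in $\R^3$. One case is left open. In it, the absolute
conic is a cuspidal edge, and every node is either a singular focus of
several branches or a point of an isotropic line in $X$.

The proofs study the sections of $X$ by parallel isotropic planes. The
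quadrature identity produces a chain on these curves whose area
integral is single-valued and has a pole when the plane passes through
a node. Proposition~\ref{prop:poles} expresses this pole through the
fluxes of the chain across finitely many necks at infinity. By
Deligne's semisimplicity theorem, the chain can be replaced, without
changing its integral, by one whose fluxes obey Kirchhoff's laws
(Proposition~\ref{prop:kirchhoff}). If the section through the node
were irreducible, these fluxes would vanish. This gives
Theorem~\ref{thm:focus}. For Theorem~\ref{thm:one-branch}, we compare
the integer fluxes of the first chain with the fractional fluxes of the
second.

Picard--Lefschetz theory was applied to volume functions and Newtonian
potentials by Vassiliev \cite{Vassiliev}. The step in
Proposition~\ref{prop:kirchhoff} that plays an invariant complement
against the Picard--Lefschetz formula is of the same kind as the one
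used by Shan \cite[Section~4]{Shan} for algebraically integrable convex
bodies. The quadratic form used below is the classical monodromy
pairing of a degenerating curve \cite[Expos\'e~IX]{SGA}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and terminology}

Until the end of Section~\ref{sec:main-proof}, $\Omega\subset\R^3$ is a
quadrature domain with smooth algebraic boundary
$\Gamma=\partial\Omega$. We translate the node under consideration to
the origin. Homology has rational coefficients unless stated otherwise.

The surface $\Gamma$ is real analytic \cite[Proposition~8.1.8]{BCR}.
Since it is connected, the identity theorem shows that the polynomials
vanishing on it form a prime ideal. Hence $X$ is an irreducible
surface. Put $S=\nu^{-1}(X)$. The normal surface $\widehat X$ has
finitely many singular points. Near each point of $\Gamma$, the
complexification of $\Gamma$ is a smooth analytic branch of $X$. We may
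therefore regard $\Gamma$ as an oriented $2$-cycle in the smooth locus
$S_\reg$. Functions on $X$ are identified with their pullbacks to
$\widehat X$.

We use two facts about families of curves.
\begin{itemize}
\item[(D)] For a smooth projective family of curves over a Zariski open
subset of $\C$, every monodromy invariant subspace of the first
rational homology of a fiber has an invariant complement
\cite[Th\'eor\`eme~4.2.6]{Deligne}.
\item[(M)] Let a holomorphic function on a normal surface germ have an
isolated singularity. Then a power of the monodromy of its Milnor
fiber, taken to be the identity on the boundary, is a product of
right-handed Dehn twists along disjoint curves. This follows from
semistable reduction and the Picard--Lefschetz formula; see
\cite[Chapter~III]{BHPV} and \cite{MM}.
\end{itemize}

\subsection{Isotropic coordinates and focal curves}

Set
\[
 z_1=x_1+ix_2,\qquad z_2=x_3,\qquad z_3=-x_1+ix_2,
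\]
so that $Q=z_2^2-z_1z_3$. For $\zeta\in\C$, define
\[
 f=z_1+2\zeta z_2+\zeta^2z_3,\qquad y=z_2+\zeta z_3,\qquad
 w=z_3,\qquad \sigma=-z_2/z_3.
\]
Then $f=\xi\cdot x$, where $\xi=(1-\zeta^2,\,i(1+\zeta^2),\,2\zeta)$
satisfies $Q(\xi)=0$. Every holomorphic function of $f$ is therefore
harmonic. We have
\begin{equation}\label{eq:identities}
 y^2=fw+Q,\qquad f=w(\sigma-\zeta)^2-Q/w.
\end{equation}
The function $\sigma$ is a coordinate on the absolute conic. We shall
integrate the polynomial form
\[
 \lambda=y\,dw.
\]
The form $df\wedge d\lambda=dz_1\wedge dz_2\wedge dz_3$ is a nonzero
constant multiple of the volume form.

Let $E\subset\widehat X$ be an irreducible curve which the direction
map $x\mapsto[x]\in\Pj^2$ sends dominantly to the conic $Q=0$. Put
\[
 e=-\ord_Ew\ge0,\qquad k=\ord_E(Q/w).
\]
Then $\ord_EQ=k-e$ and $e+k\ge1$. We call $E$ \emph{focal} if $k\ge1$.
There are finitely many focal curves. Those with $e=0$ are the
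components of $\{Q=0\}\subset S$ which do not lie over an isotropic
line through the origin. Those with $e\ge1$ are the branches at
infinity with singular focus $0$, and $e=e(E)$ for them. Here we use
that $\ord_EQ=-2e(E)$ on a noncircular branch, which therefore has no
singular focus.

\begin{lemma}\label{lem:focus}
Let $E$ be a branch at infinity with singular focus $0$.
\begin{enumerate}
\item[(a)] If $b\ne0$, then $\ord_EQ(x-b)=-e(E)$.
\item[(b)] If $e(E)\ge2$, the absolute conic is a cuspidal edge of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The absolute conic lies in no line, so every nonzero linear form has
order $-e$ along $E$. Since $Q(x-b)=Q(x)-2b\cdot x+Q(b)$, this proves
(a). The functions $1/w$, $Q/w^2$, $\sigma$ are local coordinates on
$\Pj^3$ at a general point of the conic. The first two vanish along $E$
to orders $e$ and $e+k$. If $e\ge2$, then $d\nu$ has rank one there.
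\end{proof}

\section{An isotropic pencil}\label{sec:pencil}

For fixed $\zeta$, consider $f:S\to\C$ and its fibers $F_t=f^{-1}(t)$.
There is a finite set outside which $f$ is a locally trivial fibration
with smooth fibers contained in $S_\reg$ \cite{Verdier}. Denote its
complement by $U$. After removing finitely many more points from $U$,
the smooth completions $\overline F_t$ form a smooth projective family
over $U$.

A \emph{focal point} is a point $q$ of a focal curve with
$\sigma(q)=\zeta$. We write $k_q$ for the integer $k$ of that curve.
The focal points and the points of $\nu^{-1}(0)$ are called
\emph{special}.

\subsection{The fiber through a node}

\begin{lemma}\label{lem:model}
For all but finitely many $\zeta$, the following statements hold.
\begin{enumerate}
\item[(a)] At each focal point there are holomorphic coordinates
$(z,v)$ on $\widehat X$, depending holomorphically on $\zeta$, in which
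the focal curve is $z=0$ and
\begin{equation}\label{eq:normal-form}
 f=z^k+v^2/z^e.
\end{equation}
\item[(b)] At each point of $F_0$ which is not special, $S$ is smooth
and $df\ne0$.
\item[(c)] The closure of $F_0$ has finitely many points at infinity.
Near those which are not focal, the curves $F_t$ form a trivial family
of unions of punctured disks for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a focal curve or a circular branch. At a general point of
$E$, the function $\sigma$ and a local equation $u$ of $E$ are
coordinates. By \eqref{eq:identities},
\[
 u^ef=A\,(\sigma-\zeta)^2-B\,u^{e+k},
\]
where $A$ and $B$ are units. As a function of $\sigma$, the right side
has a nondegenerate critical point at $\zeta+O(u^{e+k})$. Its critical
value $g(u)$ vanishes to order exactly $e+k$. The Morse lemma with
parameters gives
\[
 u^ef=v^2+g(u).
\]
If $k\ge1$, choose $z$ with $z^k=g(u)/u^e$ and multiply $v$ by
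$(z/u)^{e/2}$. This proves (a). If $k\le0$, the equation of $F_t$ is
$v^2=tu^e-g(u)$ with $u\ne0$. For small $t$ its right side is $u^{e+k}$
times a unit. This proves (c) on circular branches.

The points at infinity of the fibers lie over the line $\xi\cdot x=0$
in the plane at infinity. This line is tangent to the absolute conic at
$\sigma=\zeta$. For general $\zeta$ it avoids any prescribed finite
set, and by biduality it is transverse to the image of each noncircular
branch. Near such an intersection, $F_t$ has the equation $v=tu^e$,
$u\ne0$. This completes (c).

A point $x\ne0$ lies on at most two of the planes $f=0$. Thus, for
general $\zeta$, the singular points of $S$ on $F_0$ lie over the
origin. Now consider the algebraic set of pairs
$(q,\zeta)\in S_\reg\times\C$ with $f(q)=0$ and $df_q=0$. Differentiate
$f(q)=0$ along a component on which $\zeta$ is not constant. We obtain
$\partial_\zeta f=2y=0$. If $q$ does not lie over the origin, then
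$f=y=0$ implies $w\ne0$, $Q=0$, and $\sigma=\zeta$. For general
$\zeta$, such a point is focal. This proves (b).
\end{proof}

Choose small disjoint closed neighborhoods of the special points and a
much smaller disk $\Delta$ about $t=0$. Let $M_{q,t}$ be the part of
$F_t$ in the neighborhood of $q$. At a point over the origin it is a
Milnor fiber. At a focal point we take
\begin{equation}\label{eq:neck}
 M_{q,t}=\{v^2=z^e(t-z^k),\ |z|\le\varepsilon\},
\end{equation}
where $z=0$ is removed if $e\ge1$. For $t\ne0$ this curve is connected.
It has two boundary circles if $e+k$ is even and one if $e+k$ is odd.

We call the closure of the rest of $F_t$ its \emph{outer part}. By
Lemma~\ref{lem:model} and Ehresmann's theorem, the outer parts form a
trivial family over all of $\Delta$. Their connected components
correspond to the irreducible components of $F_0$. We choose the
trivialization to keep $z$ constant on the boundary of \eqref{eq:neck}.

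Let $T$ be the monodromy around $t=0$, chosen to be the identity on the
outer part. By a \emph{chain} we mean a rational $1$-chain in $F_t$
whose boundary lies in the interior of the outer part. If $q$ is focal
and $e+k$ is even, order the two boundary circles of $M_{q,t}$. The
\emph{flux} $n_q(c)$ is the algebraic number of times the chain $c$
crosses $M_{q,t}$ from the first circle to the second. If $e+k$ is odd,
put $n_q(c)=0$.

\begin{lemma}\label{lem:twists}
There are an integer $L\ge1$, divisible by every $2k_q$, disjoint
closed curves $\delta_j$ in the pieces $M_{q,t}$, and positive integers
$m_j$ such that
\begin{equation}\label{eq:twists}
 T^Lc-c=\sum_jm_j\langle c,\delta_j\rangle\,\delta_j
\end{equation}
for every chain $c$, with a fixed sign convention for intersection
numbers. The symmetric form
$\En(b,c)=L^{-1}\sum_jm_j\langle b,\delta_j\rangle\langle c,\delta_j\rangle$
satisfies
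\begin{equation}\label{eq:energy}
 \En(b,c)=\sum_{q\ \mathrm{focal}}\frac{2}{k_q}\,n_q(b)\,n_q(c)+\En_0(b,c).
\end{equation}
Here $\En_0$ is positive semidefinite, and $\En_0(b,c)=0$ if $b$ avoids
the pieces over the origin.
\end{lemma}

\begin{proof}
At points over the origin, apply (M). Their curves give $\En_0$. At a
focal point, the action
\begin{equation}\label{eq:action}
 s\cdot(z,v)=(s^2z,\,s^{e+k}v),\qquad s\in\C^*,
\end{equation}
multiplies \eqref{eq:normal-form} by $s^{2k}$. Away from a collar of
the boundary, the monodromy is therefore the action of $s=\exp(\pi
i/k)$. It rotates $z$ by $2\pi/k$, and this rotation is undone in the
collar. If $2k$ divides $L$, then $T^L$ is the identity away from the
collar and turns $z$ through $L/k$ full revolutions across it.

If $e+k$ is even, this is $L/k$ Dehn twists along each of the two
boundary circles. Their direction does not depend on $e$ and $k$, so it
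is that of the ordinary node $e=0$, $k=2$. A chain $c$ has intersection
number $\pm n_q(c)$ with each circle, which gives the term in
\eqref{eq:energy}. If $e+k$ is odd, the twists are along the single
boundary circle, and every chain has intersection number zero with it.
\end{proof}

\subsection{Components of the central fiber}

Let $r$ denote a square root of $Q$, and put $\zeta_\pm=\sigma\pm r/w$.
Then
\begin{equation}\label{eq:factor}
 f=w(\zeta-\zeta_+)(\zeta-\zeta_-).
\end{equation}
On $\Gamma$ we take $r=|x|$. Each map $\zeta_\pm:\Gamma\to\Pj^1$ is
then the radial projection $x\mapsto x/|x|$ followed by a stereographic
projection. Since $0\in\Omega$, its topological degree is $1$ or $-1$.
Orient $\Gamma$ so that $\zeta_+$ has degree $1$.

From now on, a \emph{general} $\zeta$ is a nonzero regular value of
both maps $\zeta_\pm|_\Gamma$ which lies outside a suitable finite set.
By Sard's theorem, almost every $\zeta$ is general. For such $\zeta$,
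zero is a regular value of $f|_\Gamma$. Thus, for $t\in\Delta$, the
intersection
\[
 Z_t=\Gamma\cap F_t
\]
is a signed $0$-cycle of total degree zero in the outer part. We choose
the trivialization of the outer parts to preserve it.

\begin{lemma}\label{lem:components}
Let $\zeta$ be general.
\begin{enumerate}
\item[(a)] If $Q$ is not a square in $\C(X)$, then $F_0$ is
irreducible.
\item[(b)] If $Q$ is a square in $\C(X)$, then $F_0$ has exactly two
components $D_\pm=\{\zeta_\pm=\zeta\}$. The part of $Z_0$ on $D_\pm$
has degree $\pm1$. At each focal point $e+k$ is even, and one boundary
circle of $M_{q,0}$ lies on each of $D_+$ and $D_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $X$ in the field $\C(X)(r)$. The choice
$r=|x|$ lifts $\Gamma$ to the smooth locus of $Y$. In case (b), we have
$Y=S$, and the sign of $r$ can be fixed in this way because $\Gamma$ is
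connected. The identity
\[
 \zeta_+=[r-z_2:z_3]=[-z_1:r+z_2]
\]
shows that $\zeta_+$ is a morphism to $\Pj^1$ wherever $r\ne0$.

Let $B$ be the smooth projective curve whose function field is the
algebraic closure of $\C(\zeta_+)$ in $\C(Y)$. Since $Y$ is normal and
$B\to\Pj^1$ is finite, $\zeta_+$ factors through $B$ near $\Gamma$. The
degree of $B\to\Pj^1$ therefore divides the topological degree of
$\zeta_+|_\Gamma$, which is $1$. Hence $\C(\zeta_+)$ is algebraically
closed in $\C(Y)$, and the general fiber of $\zeta_+$ is irreducible.
The same argument applies to $\zeta_-$.

For general $\zeta$, no component of $F_0$ lies in $\{w=0\}$. In case
(a), the fiber $\{\zeta_+=\zeta\}\subset Y$ has dense image in $F_0$ by
\eqref{eq:factor}, since both signs of $r$ occur on $Y$. In case (b),
\eqref{eq:factor} gives $F_0=D_+\cup D_-$. At a point of
$\Gamma\cap D_+$, the factor $w(\zeta-\zeta_-)$ does not vanish, so $f$
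and $\zeta_+$ have the same local degree. The part of $Z_0$ on $D_+$
thus has degree $1$, and the rest has degree $-1$.

Finally, $k-e=\ord_EQ$ is even in case (b). Near a focal point, $r/w$
is holomorphic and vanishes along $E$. The two local branches of the
closure of $F_0$ are therefore $\zeta_+=\zeta$ and $\zeta_-=\zeta$.
\end{proof}

\section{Chains with single-valued integrals}\label{sec:chains}

Fix a general $\zeta$ and a small base point $t>0$. Chains are
transported along the positive axis when $t$ tends to zero. Let
\[
 V\subset H_1(F_t)
\]
be the subspace of classes over which the period of $\lambda$ vanishes
identically, as a germ in $t$. Analytic continuation shows that $V$ is
invariant under the whole group $\pi_1(U)$. We call a chain $c$
\emph{admissible} if
\[
 \partial c=Z_t\qquad\text{and}\qquad Tc-c\in V.
\]
Adding an element of $V$ to an admissible chain changes neither its
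admissibility nor the integral of $\lambda$ over it. A \emph{principal
part} is a polynomial in $1/t$ without constant term.

Let $p=\sum_lp^{(l)}$ be the decomposition into homogeneous parts of
the polynomial attached to the node $0$ in \eqref{eq:quadrature}.

\begin{lemma}\label{lem:cauchy}
There is an admissible chain $c$ with integer coefficients such that
\begin{equation}\label{eq:pole}
 \int_c\lambda=P(t)+O(1)\qquad(t\to0),
\end{equation}
where $P$ is a nonzero constant multiple of
$\sum_ll!\,p^{(l)}(\xi)\,t^{-l-1}$. For general $\zeta$, we have
$P\ne0$.
\end{lemma}

\begin{proof}
For large $|t|$, apply \eqref{eq:quadrature} to the harmonic function
$1/(t-f)$. It shows that
\[
 C(t)=\int_\Omega\frac{dx}{t-f(x)}
\]
is a rational function near infinity; we denote this rational function
by $C$ also. For general $\zeta$, the other nodes satisfy
$f(a_j)\ne0$. The principal part of $C$ at $0$ is then
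$\sum_ll!\,p^{(l)}(\xi)t^{-l-1}$. It is nonzero for general $\zeta$,
because a nonzero harmonic polynomial is not divisible by $Q$.

Put $\omega_t=df\wedge\lambda/(t-f)$. Stokes' theorem in $\R^3$ gives
$\int_\Gamma\omega_t=\gamma C(t)$ for large $|t|$, with a constant
$\gamma\ne0$. The form $\omega_t$ is holomorphic of top degree on
$S_\reg\setminus F_t$. Move $t$ along a path in $U$ to the base point,
and use the local triviality of $f$ to deform $\Gamma$ so that it stays
disjoint from $F_t$. We obtain a cycle $\Gamma_t$ in
$S_\reg\setminus F_t$, homologous to $\Gamma$ in $S_\reg$. By analytic
continuation, $\int_{\Gamma_t}\omega_t=\gamma C(t)$.

Consider the exact sequence with integer coefficients
\[
 H_1(F_t)\longrightarrow H_2(S_\reg\setminus F_t)
 \longrightarrow H_2(S_\reg)\longrightarrow H_0(F_t),
\]
whose first map is the Leray tube and whose last map is intersection
with $F_t$. It shows that $Z_t=\partial c$ for an integer chain $c$.
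Remove from $\Gamma$ small disks about the points of $Z_t$, and attach
the tube over $c$. The resulting cycle $\Gamma(c)$ avoids $F_t$ and is
homologous to $\Gamma$ in $S_\reg$. By exactness, we can add a closed
integer chain to $c$ so that $\Gamma(c)$ is homologous to $\Gamma_t$ in
$S_\reg\setminus F_t$. Letting the radius of the tube tend to zero, we
find
\begin{equation}\label{eq:jump}
 \gamma C(t)=\int_\Gamma\omega_t\pm2\pi i\int_c\lambda.
\end{equation}

Since $0$ is a regular value of $f|_\Gamma$, the integral over $\Gamma$
converges absolutely and is a bounded single-valued function of
$t\in\Delta$. This gives \eqref{eq:pole}. When $t$ moves in
$\Delta\setminus\{0\}$ and $c$ is transported, the cycles $\Gamma(c)$
vary continuously, so \eqref{eq:jump} remains true. After one circuit
we obtain $\int_{Tc}\lambda=\int_c\lambda$ for all $t$ near the base
point. Hence $Tc-c\in V$.
\end{proof}

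\begin{proposition}\label{prop:kirchhoff}
For every admissible chain $c$, there is $\beta\in V$ such that
$c^*=c-\beta$ satisfies
\begin{equation}\label{eq:kirchhoff}
 \En(b,c^*)=0\qquad\text{for every closed chain }b.
\end{equation}
\end{proposition}

\begin{proof}
Write $N=T^L-1$, and denote by a bar the image of a class in
$H_1(\overline F_t)$. The map $H_1(F_t)\to H_1(\overline F_t)$ is
surjective, and the intersection pairing on its target is
nondegenerate. By \eqref{eq:twists}, $\langle b,Nc'\rangle=L\,\En(b,c')$
for every closed $b$ and every chain $c'$. Thus a chain $c'$ satisfies
\eqref{eq:kirchhoff} if and only if $\overline{Nc'}=0$.

Since $\En$ is positive semidefinite, the functional $\En(\,\cdot\,,c)$
vanishes on the radical of the restriction of $\En$ to $H_1(F_t)$.
Consequently there is a closed chain $b_0$ with $\En(b,c-b_0)=0$ for
all closed $b$. This means that $N\bar b_0=\overline{Nc}$. Moreover,
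$Nc\in V$, because $c$ is admissible and $V$ is invariant.

By (D), there is an invariant splitting
$H_1(\overline F_t)=\overline V\oplus W$. Write $\bar b_0=\bar\beta+b'$
with $\beta\in V$ and $b'\in W$. Then
\[
 Nb'=\overline{Nc}-N\bar\beta\in\overline V\cap W=0.
\]
Hence $\overline{N(c-\beta)}=0$, as required.
\end{proof}

\begin{remark}
In view of \eqref{eq:energy}, equation \eqref{eq:kirchhoff} is
Kirchhoff's voltage law for a network in which the focal point $q$ has
resistance $2/k_q$. Fact (D) is applied only to the complete curves. We
do not need the monodromy to be irreducible, nor the subspace $V$ to be
zero.
\end{remark}

\section{Poles produced at infinity}\label{sec:poles}

We now show that the pole in \eqref{eq:pole} depends only on fluxes.

\begin{lemma}\label{lem:local}
Let $q$ be a focal point, and write $M=M_{q,t}$.
\begin{enumerate}
\item[(a)] If $e+k$ is odd, then $H_1(M,\partial M)$ has no nonzero
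$T$-invariant class. If $e+k$ is even, the invariant classes are the
multiples of a class $A_q$ of flux one.
\item[(b)] In the even case, represent $A_q$ by a chain whose two
endpoints lie over $z=\varepsilon$. There is a principal part $P_q$
such that
\[
 \int_{A_q}\lambda=P_q(t)+O\bigl(\log(1/t)\bigr)\qquad(t\to0^+).
\]
If $P_q\ne0$, its degree in $1/t$ is at most $(3e-k)/(2k)$; in
particular, $k\le e$.
\item[(c)] If $q$ varies on its focal curve, outside a finite set and
with $\zeta=\sigma(q)$, and the boundary circles are ordered
continuously, then the coefficients of $P_q$ are holomorphic in $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H_1(M,\partial M)$, the monodromy acts through a generator of the
group $G=\{s:s^{2k}=1\}$ in \eqref{eq:action}. The invariant subspace
is therefore $H_1(M/G,\partial M/G)$. Two points of $M$ lie in the same
$G$-orbit exactly when they lie in the same $\C^*$-orbit.

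If $e+k$ is even, these orbits are separated by
$\theta=v/z^{(e+k)/2}$, and $\theta^2+1=t/z^k$. Hence $M/G$ is the
sphere with two disks about $\theta=\pm i$ removed, and with
$\theta=\infty$ removed if $e\ge1$. Its relative homology is generated
by an arc joining the two circles. If $e+k$ is odd, use
$\theta=v^2/z^{e+k}$ instead. Only one disk is removed, and the
relative homology is zero. This proves (a).

Let $I(t)=\int_{A_q}\lambda$, a multivalued holomorphic function on
$\Delta\setminus\{0\}$. The closed chain $TA_q-A_q$ is zero in relative
homology, so it is homologous to a combination of the boundary circles.
Its period $h(t)$ is holomorphic on $\Delta$. Thus
\[
 I(t)-h(t)\log t/(2\pi i)
\]
is single-valued.

To estimate $I$ for $0\le\arg t\le2\pi$, take a fixed chain in the
curve $v^2=z^e(1-z^k)$, contained in $0<|z|\le2$, and rescale it by
\eqref{eq:action}. Join its endpoints to $z=\varepsilon$ by radial
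segments and boundary arcs. On the resulting representative of $A_q$ we
have $|t|=O(|z|^k)$. Since $w$ is $z^{-e}$ times a unit and $Q$ is
$z^{k-e}$ times a unit, \eqref{eq:identities} gives
\[
 |y|=O\bigl(|z|^{(k-e)/2}\bigr),\qquad
 |dw|=O\bigl(|z|^{-e-1}\bigr)\bigl(|dz|+|dv|\bigr).
\]
As $e+k\ge2$, the rescaled part has length $O(|t|^{1/k})$, and
$|dv|=O(|dz|)$ on the remaining part. It follows that
\[
 I(t)=O\bigl(|t|^{(k-3e)/(2k)}+\log(1/|t|)\bigr).
\]
The single-valued function above is therefore meromorphic at $0$. Its
principal part $P_q$ has the properties in (b).

The class $A_q$ is characterized by its invariance and its flux. A
change of coordinates or of neighborhood changes $I$ by a bounded
function and so does not change $P_q$. By Lemma~\ref{lem:model}(a), the
coefficients of $\lambda$ in the coordinates $(z,v)$ depend
holomorphically on $\zeta$, while the chain does not depend on $\zeta$.
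Cauchy's formula for the Laurent coefficients gives (c).
\end{proof}

We put $P_q=0$ when $e+k$ is odd. By Lemma~\ref{lem:local}(b), we also
have $P_q=0$ when $e=0$. Only focal points at infinity can contribute
to the following sum.

\begin{proposition}\label{prop:poles}
Every admissible chain $c$ satisfies
\[
 \int_c\lambda=\sum_{q\ \mathrm{focal}}n_q(c)P_q(t)
 +O\bigl(\log(1/t)\bigr)\qquad(t\to0^+).
\]
\end{proposition}

\begin{proof}
Put $\tilde c=L^{-1}\sum_{j=0}^{L-1}T^jc$. Since $T^jc-c\in V$, the
chains $c$ and $\tilde c$ have the same integral. They also have the
same fluxes. The class of $\tilde c$ in
$H_1(M_{q,t},\partial M_{q,t})$ is invariant at every focal point. By
Lemma~\ref{lem:local}(a), it is $n_q(c)A_q$ in the even case and zero
in the odd case. Hence $\tilde c$ is homologous to the sum of
$\sum_qn_q(c)A_q$, a chain in the outer part, and chains in the pieces
over the origin.

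The outer chain extends to $t=0$ within a compact subset of $S$, so its
integral is bounded. By semialgebraic triviality
\cite[Theorem~9.3.2]{BCR}, the chains in the pieces over the origin can
be chosen in a bounded semialgebraic family for small $t>0$. Their
lengths in $\C^3$ are uniformly bounded by the Cauchy--Crofton formula.
Since $\lambda$ is a polynomial form, their integrals are bounded as
well. Lemma~\ref{lem:local}(b) completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:main-proof}

For general $\zeta$, let $c$ be the integer chain of
Lemma~\ref{lem:cauchy}, and let $c^*$ be given by
Proposition~\ref{prop:kirchhoff}. Both are admissible, and they have
the same integral. Proposition~\ref{prop:poles} gives
\begin{equation}\label{eq:two-formulas}
 0\ne P=\sum_qn_q(c)P_q=\sum_qn_q(c^*)P_q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:focus}]
By \eqref{eq:two-formulas}, some $P_q$ is nonzero. Its focal curve has
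$e\ge k\ge1$, so it is a branch at infinity with singular focus $0$.

Suppose that $Q$ is not a square in $\C(X)$. By
Lemma~\ref{lem:components}(a), the outer part is connected. Since $Z_t$
has degree zero, it bounds a chain $c'$ in the interior of the outer
part. This chain meets none of the curves $\delta_j$, and $c^*-c'$ is
closed. Therefore
\[
 \En(c^*,c^*)=\En(c^*-c',c^*)=0.
\]
By \eqref{eq:energy}, every flux $n_q(c^*)$ is zero. This contradicts
\eqref{eq:two-formulas}. Hence $Q=r^2$ with $r\in\C(X)$. After a change
of sign, $r=|x|$ on the connected surface $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:focus}, there is a branch $E$ with singular focus
$0$. Lemma~\ref{lem:focus}(b) shows that every such branch has $e=1$.
If $b\ne0$ were another node, Lemma~\ref{lem:focus}(a) would give
$\ord_EQ(x-b)=-1$. This is impossible, since $Q(x-b)$ is a square by
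Theorem~\ref{thm:focus}. Thus the origin is the only node.

If $P_q\ne0$, then $k=e=1$, and $P_q$ is a multiple of $1/t$ by
Lemma~\ref{lem:local}(b). By \eqref{eq:two-formulas}, so is $P$. Hence,
for $l\ge1$, the harmonic polynomial $p^{(l)}$ vanishes at $\xi$ for
almost every $\zeta$. It is then divisible by $Q$ and must be zero.

The identity \eqref{eq:quadrature} now says that the exterior Newtonian
potential of $\Omega$ is that of a point mass at the origin. Aharonov,
Schiffer, and Zalcman \cite{ASZ} proved that a compact solid in $\R^3$
with this property, which has connected complement and is the closure
of its connected interior, is a ball. Their theorem applies to
$\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-branch}]
Take $a=0$, and let $E$ be the branch with singular focus $0$. Write
$e,k$ for its invariants and $d$ for the degree of $\sigma:E\to\Pj^1$.
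By Theorem~\ref{thm:focus}, we are in case (b) of
Lemma~\ref{lem:components}. Measure all fluxes from $D_-$ to $D_+$, and
put
\[
 \kappa=\sum_{q\ \mathrm{focal}}k_q.
\]
Then $\kappa\ge dk$, with equality exactly when $E$ is the only focal
curve.

\smallskip
\noindent\emph{The fluxes of $c^*$.}
The outer part has two components, on which $Z_t$ has degrees $1$ and
$-1$. For each focal point $q$, there is therefore a chain $c_q$ with
boundary $Z_t$ which has flux one at $q$ and avoids all other special
pieces. Since $c_q-c^*$ is closed, \eqref{eq:kirchhoff} and
\eqref{eq:energy} give
\[
 \frac{2}{k_q}\,n_q(c^*)=\En(c_q,c^*)=\En(c^*,c^*).
\]
Write $\En(c^*,c^*)=2\vartheta$, so that $n_q(c^*)=k_q\vartheta$ for
all $q$. The rational number $\vartheta$ is nonzero by
\eqref{eq:two-formulas}, and \eqref{eq:energy} gives
$2\vartheta\ge2\kappa\vartheta^2$. Hence
\begin{equation}\label{eq:bound}
 0<\vartheta\le1/\kappa.
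\end{equation}

\smallskip
\noindent\emph{Comparison with the integer fluxes.}
Let $q_1,\ldots,q_d$ be the focal points on $E$, and put
$n_i=n_{q_i}(c)\in\mathbb Z$. All other focal points have $e=0$, so
\eqref{eq:two-formulas} becomes
\begin{equation}\label{eq:relation}
 \sum_{i=1}^d(n_i-k\vartheta)P_{q_i}=0,\qquad
 \sum_{i=1}^dP_{q_i}\ne0.
\end{equation}
The ordering by $D_\pm$ is defined along all of $E$. By
Lemma~\ref{lem:local}(c), the coefficients of $P_q$ are thus
single-valued holomorphic functions on $E$ minus a finite set.

Let $\zeta$ range over a small disk on which the $q_i$ are holomorphic
functions of $\zeta$. There are only countably many possible tuples
$(n_1,\ldots,n_d,\vartheta)$, so one of them occurs for uncountably
many general $\zeta$. For this tuple, the first relation in
\eqref{eq:relation} holds throughout the disk. Continue it along loops
in the $\zeta$-line minus a finite set. Since $E$ is irreducible, these
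loops permute $q_1,\ldots,q_d$ transitively. Averaging over the
resulting permutation group gives
\[
 \Bigl(\sum_{i=1}^dn_i-dk\vartheta\Bigr)\sum_{i=1}^dP_{q_i}=0.
\]
The second factor is not identically zero, so $dk\vartheta$ is an
integer. By \eqref{eq:bound},
\[
 1\le dk\vartheta\le dk/\kappa\le1.
\]
Hence $\kappa=dk$, and $E$ is the only focal curve.

\smallskip
\noindent\emph{The divisor of $Q$.}
A curve in $S$ along which $Q$ vanishes is either focal or lies over an
isotropic line through the origin. Both possibilities are now excluded.
Since some $P_{q_i}$ is nonzero, Lemma~\ref{lem:local}(b) gives
$\ord_EQ=k-e\le0$. On every other branch at infinity $E'$, the origin
is not a singular focus, so $\ord_{E'}Q\le-e(E')<0$. Thus $1/Q$ has no
poles on the normal projective surface $\widehat X$, and it is
constant. Therefore $\Gamma$ is a sphere centered at the origin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
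By Theorem~\ref{thm:focus}, each node is a singular focus of a branch.
Lemma~\ref{lem:focus}(a) shows that different nodes give different
branches. Applied to a second node $b$, it also shows that each of
these branches has even multiplicity, because $Q(x-b)$ is a square. By
the projection formula, the exponent of $Q$ in the leading form is the
sum of $e(E)\deg(\nu|_E)$ over the circular branches. It is therefore
at least $2m$. If no node lies on $X$, then each node is a singular
focus of at least two branches by Theorem~\ref{thm:one-branch}, since a
ball has only one node. The exponent is then at least $4m$.
\end{proof}

\section{A quartic with a rational distance function}\label{sec:example}

The two conclusions of Theorem~\ref{thm:focus} do not by themselves
characterize spheres. The next example shows this and exhibits the
fractional flux behind Theorem~\ref{thm:one-branch}.

\begin{proposition}
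For small $\alpha>0$, the quartic
\[
 (1-\alpha x_3)^2\,Q(x)=(1-2\alpha x_3)^2
\]
has a smooth real component close to the unit sphere. The origin is a
singular focus, and $|x|$ is rational on this component. The domain
bounded by it is not a quadrature domain.
\end{proposition}

\begin{proof}
The equation has the form $x_1^2+x_2^2=\varphi(x_3)$ with a nonzero
rational function $\varphi$, so the quartic is irreducible. The
implicit function theorem gives the stated component, on which
$|x|=(1-2\alpha x_3)/(1-\alpha x_3)$. The leading form is
$\alpha^2x_3^2Q$. Hence the surface is smooth at the general point of
the absolute conic and has one circular branch, with $e=d=1$. The
function $Q$ equals $4$ on this branch, so the origin is its singular
focus and $k=1$. The component is not a sphere, and
Theorem~\ref{thm:main} gives the last assertion.
\end{proof}

\begin{remark}
This quartic has a second focal curve, the conic
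$\{Q=0,\ 2\alpha x_3=1\}$, for which $e=0$ and $k=2$. Thus $\kappa=3$,
and Kirchhoff's laws send one third of the unit current through the
neck at infinity. No integer chain has this flux. When several branches
have the same singular focus, their principal parts might satisfy a
rational linear relation that compensates for such fractions. We do not
know how to exclude that possibility.
\end{remark}

\end{document}
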